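\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\bc{{\mathbb C}}
\def\bd{{\mathbb D}}
\def\rs{\widehat{\mathbb C}}
\def\ch{{\mathcal H}}
\def\cq{{\mathcal Q}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\ov{\overline}
\def\dbar{\bar\partial}
\def\id{{\rm id}}
\def\dH{\dim_H}
\def\dB{\ov{\dim}_B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cdim}{Cdim}

\begin{document}

\title{Almost minimal Julia sets for hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for any hyperbolic rational map $f$, a family of rational maps which belong to the hyperbolic components of the iterates $f^n$, and whose Julia sets approach a prescribed quasiconformal image of the Julia set $J(f)$.
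By varying this image, we show that the infimum of the Hausdorff dimension of the Julia sets in the component of $f^n$ converges, as $n\to\infty$, to the Ahlfors regular conformal dimension of $J(f)$. The conformal dimension of a hyperbolic Julia set is therefore always approached by Julia sets.
When $f$ is postcritically finite, the limit equals one exactly for crochet maps.
\end{abstract}
\maketitle

\section{Introduction}

Conformal dimension, introduced by Pansu \cite{Pan}, separates the part of the Hausdorff dimension of a fractal which is forced by its structure from the part which depends on the choice of a metric.

In this paper we compare this invariant with the Hausdorff dimensions which actually occur in holomorphic dynamics. We show that, for a hyperbolic rational map, the conformal dimension of the Julia set can be approached by deforming the iterates of the map, without ever leaving the class of hyperbolic rational maps.

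\medskip

Let us recall that a rational map $f$ of degree $d\geq2$ is hyperbolic if all its critical points are attracted to attracting cycles. Such maps form an open set in the space of rational maps of degree $d$, and we write $\ch(f)$ for the connected component containing $f$. The Julia sets of the maps in $\ch(f)$ are quasiconformal images of each other \cite{MSS}, while their Hausdorff dimensions vary. It is then natural to consider the number
\[
\Delta(f)=\inf\{\dH J(g):g\in\ch(f)\}.
\]
A second infimum is obtained by forgetting the sphere. The Ahlfors regular conformal dimension $\Cdim J(f)$ is the infimum of the dimensions of the Ahlfors regular metrics on $J(f)$ which are quasisymmetric to the spherical one \cite{BP}. Its study for Julia sets was developed by Ha\"{\i}ssinsky and Pilgrim \cite{HP1,HP2}. Since hyperbolic Julia sets are Ahlfors regular, and $J(f^n)=J(f)$, one has
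\begin{equation}\label{lower}
\Cdim J(f)\leq\Delta(f^n),\qquad n\geq1.
\end{equation}

The problem we address is whether \eqref{lower} is sharp, that is, whether the conformal dimension of a Julia set can be approached by Julia sets. The two sides are of a quite different nature. The metrics competing on the left need not be planar, nor invariant in any sense, whereas the right hand side only involves finitely many complex parameters.

For Julia sets which are Cantor sets of circles, Qiu and Yang \cite{QY} proved that equality holds already for $n=1$, by means of an explicit family of maps and of the explicit value of the conformal dimension. In general no such value is available. Pilgrim and Thurston \cite{PT} estimated the conformal dimension through energies of graph maps, and Park \cite{Par} characterized the postcritically finite hyperbolic maps for which it equals one. These results concern the left hand side of \eqref{lower} only and, as far as we know, sharpness was not known for any Sierpi\'nski carpet. On the side of Kleinian groups, the counterpart of $\Delta(f)$ was studied by Canary, Minsky and Taylor \cite{CMT}, who determined when it equals one.

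Our main result, Theorem \ref{thm:main}, is that for every hyperbolic rational map, with connected or disconnected Julia set,
\begin{equation}\label{mainformula}
\lim_{n\to\infty}\Delta(f^n)=\Cdim J(f).
\end{equation}
For instance, there are rational maps whose Julia set is a quasiconformal image of the basilica and has dimension as close to one as we wish. Let us stress that \eqref{mainformula} is an asymptotic statement. We give no rate of convergence, and we make no claim on the cases in which the passage to the iterates can be avoided.

\medskip

Formula \eqref{mainformula} comes from a flexibility property of the components $\ch(f^n)$. We prove in Theorem \ref{thm:realize} that, for any quasiconformal homeomorphism $\f$ of the sphere, there are maps $g_n\in\ch(f^n)$ such that
\[
J(g_n)\to\f(J(f)),\qquad\limsup_n\dH J(g_n)\leq\dB\,\f(J(f)),
\]
$\dB$ being the upper box dimension. No invariance is required of $\f$.

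The maps $g_n$ are obtained as follows. We keep the conformal structure of $\f$ on the points which come close to the attracting cycles in at most $n-\sqrt n$ steps, and use an $f^n$-invariant structure on the others. In the new coordinate, $f^n$ becomes a map $G_n$ which fails to be holomorphic on the first region. Straightening $G_n$ by the usual quasiconformal surgery \cite{BF} would just give $f^n$ back. However, if the cycles are superattracting, $G_n$ is locally constant on that region up to an error which decays faster than any exponential. A $\dbar$-correction, as in the proofs of Runge-type theorems, then shows that $G_n$ is uniformly close to the rational map $g_n$ given by
\[
\frac1{g_n(w)}=\frac1{G_n(\infty)}+\sum_{G_n(z)=0}\frac1{G_n'(z)(w-z)}\,.
\]
The principle that holomorphic maps of high degree can imitate a prescribed geometry is familiar from Bishop's quasiconformal folding \cite{Bi}, although we do not use his construction.

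To apply this property we need quasiconformal images of $J(f)$ of dimension close to $\Cdim J(f)$. For the Sierpi\'nski gasket and related self-similar sets, images of almost minimal dimension were found by Tyson and Wu \cite{TW}. We include a complete proof of the auxiliary statement we need, Proposition \ref{prop:planar}. As in the description of conformal dimension by combinatorial moduli \cite{Ca1}, a metric of small dimension is used to produce test functions of small energy. The energy then bounds the area of the image, and H\"older's inequality bounds its dimension.

\medskip

The rest of the paper is made of three sections and an appendix. Section \ref{sec:hyp} collects some facts on hyperbolic components, Section \ref{sec:planar} contains the quasiconformal deformation of planar sets, and Section \ref{sec:rational} the construction of the rational maps and the main results. An estimate for almost holomorphic coordinates is proved in the appendix.

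\section{Hyperbolic components}\label{sec:hyp}

\subsection{Preliminaries on quasiconformal maps}

We denote by $\bd$ the unit disc, by $|A|$ the area of a set $A$, and by $\lambda B$ the disc with the same center as $B$ and $\lambda$ times its radius. For quasisymmetric maps and Ahlfors regular spaces we refer to \cite{He}. A quasiconformal map of $\rs$ is \emph{normalized} if it fixes $0,1,\infty$.

We shall use the following facts, cf.\ \cite{AIM}. The normalized $K$-quasiconformal maps form a compact family. They are uniformly bi-H\"older in the spherical metric and uniformly quasisymmetric on $\bc$, and they send subsets of $\bd$ of small area to sets of uniformly small area. If their Beltrami coefficients converge almost everywhere, the maps converge uniformly to the normalized map with the limit coefficient. If the maps converge, and their coefficients tend to $0$ in measure on an open set, the limit is conformal there.

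\begin{lem}\label{lem:packing}
Let $E\subset\bc$ be compact, $\f$ a quasiconformal map of $\bc$, and $q>0$. Consider the condition
\begin{equation}\label{packing}
\sup\sum_i(\diam\f(B_i))^q<\infty,
\end{equation}
the supremum being over all families of disjoint discs $B_i$ of radius at most $1$ centered on $E$. Then \eqref{packing} implies $\dB\,\f(E)\leq q$, and $\dB\,\f(E)<q$ implies \eqref{packing}.
\end{lem}
\begin{proof}
By quasisymmetry, the preimages of disjoint discs of small radius $\eps$ centered on $\f(E)$ contain disjoint discs $B_i$ centered on $E$ with $\diam\f(B_i)\geq c\eps$. This gives the first implication. Conversely, the sets $\f(B_i)$ contain disjoint discs of radius $c\diam\f(B_i)$ centered on $\f(E)$. If $\dB\,\f(E)<q'<q$, at most $C2^{jq'}$ of them have diameter between $2^{-j}$ and $2^{1-j}$, and we may sum over $j$.
\end{proof}

\subsection{Hyperbolic maps}

Let $f$ be hyperbolic, and choose the coordinate so that $J=J(f)\subset\bc$. We recall the following results.
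\begin{itemize}
\item There is $\lambda>1$ such that $|(f^j)'|\geq C^{-1}\lambda^j$ on $J$. The set $J$ is Ahlfors regular of dimension in $(0,2)$, hence it is uniformly perfect, porous, and of zero area \cite{Su,PU}.
\item If $\sum_{f(z)=w}|f'(z)|^{-q}\leq\frac12$ for all $w\in J$, then $\dH J\leq q$. This is a consequence of Bowen's formula \cite{PU}.
\item If $g\in\ch(f)$, a quasiconformal map of $\rs$ sends $J(f)$ onto $J(g)$ \cite{MSS}. The function $\dH J(g)$ is continuous on $\ch(f)$ \cite{Ru}.
\end{itemize}
Inequality \eqref{lower} follows from the first and the third item. Let us also observe that $\ch(f)$ is invariant under M\"obius conjugation, and that $g\in\ch(f)$ implies $\ch(g^n)=\ch(f^n)$, since iteration is continuous and preserves hyperbolicity.

\subsection{Superattracting cycles}

When $J$ is connected, the next statement is contained in McMullen's theorem that $\ch(f)$ contains a postcritically finite map \cite{Mc}. The general case follows from a standard surgery.

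\begin{prop}\label{prop:super}
Any hyperbolic component contains a map whose attracting cycles are all superattracting.
\end{prop}
\begin{proof}
Let $a$ be an attracting point of $f$, with period $l$ and non-zero multiplier. By \cite[Lemma 8.5]{Mi}, there is a Jordan domain $D\ni a$ whose closure is sent homeomorphically onto a round disc by the Koenigs map of $f^l$, and whose boundary contains a critical point $c$ of $f^l$. In particular, $f^l$ is injective on $\ov D$ and $f^l(\ov D)\subset D$.

The sets $f^i(\ov D)$, $0\leq i<l$, are closed Jordan domains lying in distinct Fatou components. We may then choose a domain $D'\Subset D$ containing $f^l(\ov D)$, and Jordan domains $V_i\supset f^i(\ov D)$ in those components, such that $f(\ov V_{l-1})\subset D'$ and $f(\ov V_i)\subset V_{i+1}$ for $i<l-1$.

Take a smooth path of conformal automorphisms of $V_0$, starting at the identity, whose endpoint sends $f^l(c)$ to $c$. Cutting off the vector field which generates it, we get a path of diffeomorphisms $h_t$ of $\rs$, $t\in[0,1]$, supported in $V_0$ and conformal on $D'$, with $h_0=\id$ and $h_1(f^l(c))=c$.

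The map $H_t=h_t\circ f$ is holomorphic on $V=\bigcup V_i$ and sends $V$ into itself. It coincides with $f$ outside $f^{-1}(V_0)$, and sends $f^{-1}(V_0)$ into $V_0$. Hence any orbit meets at most once the set where $H_t$ is not holomorphic. We pull back the standard structure from $V$ to the basin of the cycle, and keep the standard structure elsewhere. This gives an $H_t$-invariant Beltrami coefficient, which is bounded away from $1$ and almost everywhere continuous in $t$. Its normalized solution conjugates $H_t$ to a rational map $f_t$, which depends continuously on $t$, with $f_0=f$.

The return map $h_t\circ f^l$ of $V_0$ is holomorphic with relatively compact image, so all orbits entering $V$ tend to one attracting cycle. The other basins, and their multipliers, are unchanged. Therefore $f_t$ is hyperbolic for all $t$. For $t=1$ the return map fixes its critical point $c$. Repeating the argument for each cycle proves the statement.
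\end{proof}

\section{Quasiconformal deformations of porous sets}\label{sec:planar}

In this section $E\subset\bc$ is a compact Ahlfors regular set of dimension in $(0,2)$, $\varrho$ is an Ahlfors $p$-regular metric on $E$ quasisymmetric to the Euclidean one, and $p<q<2$. Our aim is to find a quasiconformal image of $E$ of box dimension at most $q$.

By porosity, there is $c_0\in(0,\frac1{10})$ such that any square $Q$ of side $\ell(Q)$ contains a disc $B(z_Q,3c_0\ell(Q))$ disjoint from $E$. We set $M=10^4c_0^{-2}$, take the number $\eta=\eta(M)<\frac1{100}$ given by Lemma \ref{lem:almost}, and set $\kappa=c_0\eta/20$. A further parameter $r\in(0,1)$ will be assumed to be small. The letter $C$ denotes constants which may depend on $E,\varrho,q,\eta$, but neither on $r$ nor on the indices $k,n$ below.

\subsection{Scales}

For $z\in\bc$ and $0<t<\diam_\varrho E$ we set
\[
s(z,t)=\tfrac1{100}\sup\{s>0:\diam_\varrho(E\cap B(z,s))\leq t\}.
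\]
This function is positive, non-decreasing in $t$, and $\frac1{100}$-Lipschitz in $z$.

\begin{lem}\label{lem:scales}
There exist $t_0>0$, an increasing function $\omega$ with $\omega(0^+)=0$, and a positive function $c$ such that, for $x,y\in E$ and $t\leq t_0$,
\begin{itemize}
\item[$(i)$] $|x-y|<100\,s(x,t)$ implies $\varrho(x,y)\leq t$,
\item[$(ii)$] $\varrho(x,y)\leq\theta t$ implies $|x-y|\leq\omega(\theta)s(x,t)$,
\item[$(iii)$] $c(\theta)s(x,t)\leq s(x,\theta t)\leq\omega(\theta)s(x,t)$ for $\theta\leq1$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ holds by definition.

$(ii)$ The disc $B(x,200\,s(x,t))$ contains a point $x'\in E$ with $\varrho(x,x')>t/2$. Then $\varrho(x,y)\leq2\theta\varrho(x,x')$, and quasisymmetry applies.

$(iii)$ Both metrics are uniformly perfect. For $t_0$ small there is $y\in E$ with $\theta t<\varrho(x,y)\leq C\theta t$. By $(i)$ and $(ii)$, $100\,s(x,\theta t)\leq|x-y|\leq\omega(C\theta)s(x,t)$, which is the upper bound after enlarging $\omega$. Moreover, there is $x''\in E$ with $C^{-1}s(x,t)\leq|x-x''|<100\,s(x,t)$, so that $\varrho(x,x'')\leq t$. By quasisymmetry, if $c$ is small in terms of $\theta$, any $y\in E\cap B(x,100\,c\,s(x,t))$ satisfies $\varrho(x,y)\leq\theta t/2$. This gives the lower bound.
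\end{proof}

\begin{dfn}
For $k\geq0$ we set $t_k=t_0r^k$, $s_k=s(\cdot,t_k)$, $B_k(x)=B(x,s_k(x))$, and
\[
N_k=\{z\in\bc:\dist(z,E)<10\,s_k(z)\}.
\]
We denote by $X_k$ a maximal subset of $E$ such that $|x-y|\geq\min\{s_k(x),s_k(y)\}$ for all distinct $x,y\in X_k$, and set $S_k=\bigcup_{y\in X_{k+1}}14B_{k+1}(y)$.
\end{dfn}

The Lipschitz property of $s_k$ has the following consequences. On $50B_k(x)$ one has $\frac12s_k(x)\leq s_k\leq\frac32s_k(x)$. The discs $B_k(x)$, $x\in X_k$, cover $E$, and the discs $14B_k(x)$, $x\in X_k$, have bounded overlap. Moreover,
\begin{equation}\label{inclusions}
\bigcup_{x\in E}9B_k(x)\subset N_k\subset\bigcup_{x\in X_k}13B_k(x).
\end{equation}
In particular $N_{k+1}\subset S_k$. By Lemma \ref{lem:scales} $(iii)$, for $r$ small,
\begin{equation}\label{onS}
\dist(z,E)\leq\kappa s_k(z),\qquad s_{k+1}(z)\leq\tfrac1{30}s_k(z),\qquad z\in S_k.
\end{equation}

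\begin{lem}\label{lem:count}
For any $x\in E$, the disc $15B_k(x)$ contains at most $Cr^{-p}$ points of $X_{k+1}$.
\end{lem}
\begin{proof}
If $y,y'\in X_{k+1}$ and $\varrho(y,y')\leq t_{k+1}$, then $|y-y'|\leq\omega(1)\min\{s_{k+1}(y),s_{k+1}(y')\}$. Hence $s_{k+1}(y)$ and $s_{k+1}(y')$ are comparable and, by the separation property of $X_{k+1}$, there are at most $C$ such points $y'$ for a given $y$. Therefore the $\varrho$-balls of radius $t_{k+1}/2$ centered on $X_{k+1}$ have bounded overlap. Those centered in $15B_k(x)$ lie in the $\varrho$-ball of center $x$ and radius $2t_k$, and we conclude by $p$-regularity.
\end{proof}

\subsection{The collapsing maps}

We first approximate the identity by a map which varies slowly on $N_{k+1}$.

\begin{lem}\label{lem:flat}
There are maps $\psi_k:\bc\to\bc$, with a Lipschitz constant depending on $r$ but not on $k$, such that
\begin{itemize}
\item[$(i)$] $\psi_k=\id$ outside $S_k$, and $|\psi_k-\id|\leq\kappa s_k$,
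\item[$(ii)$] $|D\psi_k|\leq Cr\,s_k/s_{k+1}$ almost everywhere on $N_{k+1}$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $\theta\in(0,1)$ with $\omega(2\theta)\leq\kappa/4$. Let $Y$ be a maximal $\theta t_k$-separated subset of $(E,\varrho)$, and $\{\beta_v\}_{v\in Y}$ the partition of unity obtained by normalizing the functions $(2-\varrho(\cdot,v)/(\theta t_k))^+$. These have bounded overlap, and the $\beta_v$ are $C/t_k$-Lipschitz for $\varrho$. Set $u(x)=\sum_v\beta_v(x)v$. Writing $u(x)-u(y)=\sum_v(\beta_v(x)-\beta_v(y))(v-x)$, we get from Lemma \ref{lem:scales} $(ii)$
\begin{equation}\label{uest}
|u(x)-x|\leq\frac\kappa4s_k(x),\qquad
|u(x)-u(y)|\leq Cs_k(x)\frac{\varrho(x,y)}{t_k}\quad\text{if }\varrho(x,y)\leq\theta t_k.
\end{equation}
By \eqref{inclusions}, there are Lipschitz functions $\chi_y\geq0$, $y\in X_{k+1}$, supported in $14B_{k+1}(y)$, such that $|\nabla\chi_y|\leq C/s_{k+1}(y)$ and $\sum\chi_y\leq1$, with equality on $N_{k+1}$. We set
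\[
\psi_k(z)=z+\sum_{y\in X_{k+1}}\chi_y(z)(u(y)-z).
\]
If $\chi_y(z)\neq0$, then $|u(y)-z|\leq(\kappa/4+14\,\omega(r))s_k(y)\leq\kappa s_k(z)$. This proves $(i)$, and also the bound $|D\psi_k|\leq C/c(r)$.

On $N_{k+1}$ we have $D\psi_k(z)=\sum_y(u(y)-u(y_0))\nabla\chi_y(z)$, where $y_0$ is any index with $z\in14B_{k+1}(y_0)$. The indices which contribute satisfy $|y-y_0|<100\,s_{k+1}(y_0)$, hence $\varrho(y,y_0)\leq rt_k$. For $r\leq\theta$, $(ii)$ follows from \eqref{uest}.
\end{proof}

We now use the holes of $E$ in order to make the Jacobian non-negative. The maximal dyadic squares $Q$ with $\ell(Q)\leq\eta\inf_Qs_k$ tile the plane, and satisfy
\[
\tfrac13\eta\,s_k(z)\leq\ell(Q)\leq\eta\,s_k(z),\qquad z\in Q.
\]
Let $\cq_k$ be the finite family of those with $\dist(Q,E)\leq\ell(Q)$, and $W_k\subset N_k$ their union. For $Q\in\cq_k$, let $Q'$ be the image of $Q$ under the homothety of center $z_Q$ and ratio $c_0/2$, so that $\dist(Q',E)\geq2c_0\ell(Q)$.

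We define $\pi_k$ as the inverse homothety on $Q'$, as the radial projection from $z_Q$ to $\partial Q$ on $Q\setminus Q'$, and as the identity outside $W_k$. The map $\pi_k$ is $C$-Lipschitz on $\bc$.

\begin{prop}\label{prop:F}
The maps $F_k=\pi_k\circ\psi_k$ are $\Lambda$-Lipschitz, with $\Lambda=\Lambda(r)\geq1$ independent of $k$. Moreover,
\begin{itemize}
\item[$(i)$] $F_k=\id$ outside $W_k$, $F_k(W_k)\subset W_k$, and $|F_k-\id|\leq2\eta s_k$,
\item[$(ii)$] at almost every point, either $\Jac F_k=0$, or $\dbar F_k=0$ and $\Jac F_k\leq4c_0^{-2}$,
\item[$(iii)$] the local Lipschitz constant of $F_k$ at $z\in N_{k+1}$ is at most $Cr\,s_k(z)/s_{k+1}(z)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $z\in S_k$, and let $w$ be either $z$ or $\psi_k(z)$. By \eqref{onS} and Lemma \ref{lem:flat}, $\dist(w,E)\leq3\kappa s_k(w)\leq c_0\ell(Q)$, where $Q$ is a square of the tiling containing $w$. Hence $Q\in\cq_k$ and $w\notin Q'$. This shows that $S_k\subset W_k$, and that $F_k$ sends $S_k$ into the boundaries of the squares of $\cq_k$, so that $\Jac F_k=0$ almost everywhere on $S_k$. Outside $S_k$ we have $F_k=\pi_k$, which gives $(ii)$. The other statements follow from Lemma \ref{lem:flat} and the bound $|\pi_k-\id|\leq\sqrt2\,\eta s_k$.
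\end{proof}

\subsection{The conformal structure}

Given a Beltrami coefficient $\mu$ and a Lipschitz map $\Phi$, we set
\begin{equation}\label{energies}
\bar e_\mu(\Phi)=\frac{|\dbar\Phi-\mu\,\partial\Phi|^2}{1-|\mu|^2},\qquad
e_\mu(\Phi)=\Jac\Phi+2\bar e_\mu(\Phi).
\end{equation}
If $h$ is quasiconformal with coefficient $\mu$, and $G=\Phi\circ h^{-1}$, the chain rule gives
\begin{equation}\label{change}
\bar e_\mu(\Phi)=(|\dbar G|^2\circ h)\Jac h,\qquad
e_\mu(\Phi)=\big((|\partial G|^2+|\dbar G|^2)\circ h\big)\Jac h.
\end{equation}
In particular $\bar e_\mu\leq e_\mu$. Also, $e_\mu(F\circ\Phi)\leq(L\circ\Phi)^2e_\mu(\Phi)$ almost everywhere, if $L(w)$ bounds the local Lipschitz constant of $F$ at $w$.

Let $\delta=r^{2-p}\Lambda^{-2}$. We fix $n$, and define
\[
\mu=(1-\delta)\frac{\dbar F_k}{\partial F_k}\quad\text{on }N_k\setminus N_{k+1},\qquad0\leq k\leq n,
\]
with $\mu=0$ where $\partial F_k=0$, and outside these sets. By Proposition \ref{prop:F} $(ii)$, $|\mu|\leq1-\delta$. Where $\Jac F_k=0$ we have $|\dbar F_k|=|\partial F_k|$, hence $\bar e_\mu(F_k)=\delta|\partial F_k|^2/(2-\delta)$. Therefore
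\begin{equation}\label{pointwise}
\bar e_\mu(F_k)\leq r^{2-p},\qquad e_\mu(F_k)\leq4c_0^{-2}+2\qquad\text{a.e. on }N_k\setminus N_{k+1}.
\end{equation}
Finally, we set $\Phi_k=F_k\circ F_{k+1}\circ\dots\circ F_n$, and $\Phi_{n+1}=\id$. The map $\Phi_k$ sends $N_k$ into itself, and is the identity outside $N_k$.

\begin{lem}\label{lem:energy}
Let $r$ be small, $0\leq k\leq n$, $x\in E$, $B=B_k(x)$, $s=s_k(x)$. Then
\begin{itemize}
\item[$(i)$] $|\Phi_k-\id|\leq3\eta s_k$,
\item[$(ii)$] $\int_{N_k\cap14B}e_\mu(\Phi_k)\leq Ms^2$,
\item[$(iii)$] $\int_{N_k\cap14B}\bar e_\mu(\Phi_k)+\int_{N_{k+1}\cap14B}e_\mu(\Phi_k)\leq Cr^{2-p}s^2$.
\end{itemize}
\end{lem}
\begin{proof}
We argue by backward induction. Statements $(i)$ and $(ii)$ hold for $k=n+1$, since $\mu=0$ on $N_{n+1}$. Assume them for $k+1$. Then $(i)$ follows from Proposition \ref{prop:F} $(i)$ and \eqref{onS}.

The set $N_{k+1}\cap14B$ is covered by the discs $13B_{k+1}(y)$ with $y\in X_{k+1}\cap15B$, which are at most $Cr^{-p}$. If $z\in N_{k+1}\cap13B_{k+1}(y)$, then $\Phi_{k+1}(z)\in N_{k+1}\cap14B_{k+1}(y)$. By Proposition \ref{prop:F} $(iii)$ and the inductive hypothesis,
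\[
\int_{N_{k+1}\cap14B}e_\mu(\Phi_k)
\leq\sum_y\frac{Cr^2s^2}{s_{k+1}(y)^2}\int_{N_{k+1}\cap13B_{k+1}(y)}e_\mu(\Phi_{k+1})
\leq CMr^{2-p}s^2.
\]
On $N_k\setminus N_{k+1}$ we have $\Phi_k=F_k$, so that \eqref{pointwise} applies, and $(iii)$ follows. Moreover, the integral in $(ii)$ is at most
\[
\big(196\pi(4c_0^{-2}+2)+CMr^{2-p}\big)s^2\leq\big(\tfrac12+Cr^{2-p}\big)Ms^2,
\]
which is bounded by $Ms^2$ for $r$ small.
\end{proof}

\subsection{The dimension estimate}

\begin{prop}\label{prop:planar}
There is a quasiconformal map $\f$ of $\bc$ such that $\dB\,\f(E)\leq q$.
\end{prop}
\begin{proof}
Let $h_n$ be the normalized quasiconformal map with coefficient $\mu$, and set $R_k(x)=\diam h_n(B_k(x))$. By \eqref{inclusions} and Lemma \ref{lem:energy}, for $r$ small and $k\leq n$ the pair $(h_n,\Phi_k)$ satisfies on $9B_k(x)$, after rescaling, the hypotheses of Lemma \ref{lem:almost}. We stress that the constants in that Lemma do not depend on the dilatation.

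Let $k<n$, $x\in X_k$, and let $y$ run over $X_{k+1}\cap B_k(x)$. The discs $B_{k+1}(y)$ have bounded overlap and are contained in $A=N_{k+1}\cap2B_k(x)$. We apply Lemma \ref{lem:almost} $(i)$ to each $B_{k+1}(y)$, and then Lemma \ref{lem:almost} $(ii)$ and Lemma \ref{lem:energy} $(iii)$ to $B_k(x)$. We get
\[
\sum_yR_{k+1}(y)^2\leq C|h_n(A)|\leq Cr^{2-p}R_k(x)^2.
\]
By Lemma \ref{lem:count} and H\"older's inequality,
\[
\sum_yR_{k+1}(y)^q\leq\big(Cr^{2-p}R_k(x)^2\big)^{q/2}\big(Cr^{-p}\big)^{1-q/2}=Cr^{q-p}R_k(x)^q.
\]
We now fix $r$ so small that the last coefficient is at most $\frac12$. The dilatation of $h_n$ is then bounded independently of $n$, so a subsequence converges to a quasiconformal map $\f$, which satisfies the same inequality for all $k$. Since any $y\in X_{k+1}$ belongs to some $B_k(x)$, $x\in X_k$,
\begin{equation}\label{summable}
\sum_{k\geq0}\sum_{x\in X_k}(\diam\f(B_k(x)))^q<\infty.
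\end{equation}

Consider finally a family of disjoint discs $B(y,\rho)$ with $y\in E$ and $\rho\leq1$. Only boundedly many have $\rho>\min_Es_0$. To any other one we associate the largest $k$ with $s_k(y)\geq\rho$, and a point $x\in X_k$ with $y\in B_k(x)$. Then $B(y,\rho)\subset3B_k(x)$ and $\rho\geq\frac12c(r)s_k(x)$. Hence each pair $(k,x)$ occurs a bounded number of times and, by quasisymmetry, \eqref{summable} implies \eqref{packing}. We conclude by Lemma \ref{lem:packing}.
\end{proof}

\section{Rational maps in the components of the iterates}\label{sec:rational}

\subsection{Partially invariant conformal structures}

Up to Subsection \ref{subsec:main}, $f$ is a hyperbolic map of degree $d$ whose attracting cycles are all superattracting, $J=J(f)$, and $P$ is the set of its attracting periodic points. We choose the coordinate so that $0\in J$ and $\infty\in P$.

Let $V_a$, $a\in P$, be small Jordan neighborhoods of the points of $P$, with disjoint closures contained in the attracting basins, and such that $f(\ov V_a)\subset V_{f(a)}$. We set $V=\bigcup V_a$. Since the cycles are superattracting, there is $\gamma>1$ such that, in the spherical metric,
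\begin{equation}\label{superexp}
\dist(f^j(z),f^j(a))\leq C\exp(-\gamma^j),\qquad z\in V_a,\ j\geq0.
\end{equation}
The sets $U_j=\rs\setminus f^{-j}(V)$ are compact subsets of $\bc$ which decrease to $J$. In particular $|U_j|\to0$.

We fix $r_0>0$ such that the discs $B(x,8r_0)$, $x\in J$, meet neither $\ov V$ nor the critical orbits. For $y\in J$, let $\Omega_j(y)$ be the image of $B(f^j(y),4r_0)$ under the branch of $f^{-j}$ which sends $f^j(y)$ to $y$, and set
\[
D_j(y)=B\big(y,r_0|(f^j)'(y)|^{-1}\big).
\]
By Koebe's theorems, $f^j$ has bounded distortion on $\Omega_j(y)$, and
\begin{equation}\label{koebe}
D_j(y)\subset\Omega_j(y)\subset CD_j(y).
\end{equation}
For given $x\in J$, the domains $\Omega_j(y)$, $y\in f^{-j}(x)$, are disjoint.

Let now $\f$ be a normalized $K$-quasiconformal map whose Beltrami coefficient $\mu$ vanishes on $V$. From now on, the constants $C$ may depend on $f$, $V$ and $\f$, but not on $n$.

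\begin{dfn}
Let $m=\lfloor\sqrt n\rfloor$. The Beltrami coefficient $\nu_n$ is equal to $\mu$ outside $U_{n-m}$, and to $0$ on $(U_{n-m}\setminus U_n)\cup J$. On $U_{kn}\setminus U_{(k+1)n}$, $k\geq1$, it is the pull-back under $f^{kn}$ of its restriction to $U_0\setminus U_n$.
For $t\in[0,1]$ we denote by $\f_{n,t}$ the normalized map with coefficient $t\nu_n$, and set
\[
G_{n,t}=\f_{n,t}\circ f^n\circ\f_{n,t}^{-1},\qquad\f_n=\f_{n,1}.
\]
\end{dfn}

All the maps $\f_{n,t}$ are $K$-quasiconformal, and $\f_n\to\f$ uniformly, since $\nu_n\to\mu$ almost everywhere. We have $(f^n)^*\nu_n=\nu_n$ on $U_n$ by construction. The same holds on $U_{n-m}\setminus U_n$, where both sides vanish because this set is sent into $V$. Therefore $G_{n,t}$ is holomorphic on the interior of $\f_{n,t}(U_{n-m})$.

The next Lemma shows that $\f_n$ imitates $\f$ down to the $n$-th level, up to a subexponential error.

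\begin{lem}\label{lem:compare}
For any $\eps>0$, if $n$ is large enough,
\[
\diam\f_n(D_n(y))\leq e^{\eps n}\diam\f(D_n(y)),\qquad y\in J.
\]
\end{lem}
\begin{proof}
Set $a_j=\diam\f(D_j(y))$ and $a_j'=\diam\f_n(D_j(y))$. Let $L$ be so large that $|(f^L)'|\geq1$ on $J$.

First step. We show that there are a constant $C_0\geq1$, depending only on $K$, and an integer $L'\geq L$, independent of $y$ and $n$, such that
\begin{equation}\label{block}
\frac{a'_{j+L}}{a'_j}\leq C_0\frac{a_{j+L}}{a_j}\qquad\text{whenever }j+L'\leq n-m.
\end{equation}
Otherwise, \eqref{block} fails along a sequence of data $(y,j,n)$ with $n-m-j\to\infty$. We compose $\f$ and $\f_n$ on the right with the affine map sending $(\bd,0)$ to $(D_j(y),y)$, and on the left with affine maps, so as to get normalized maps $\alpha_i$ and $\beta_i$. The disc $D_{j+L}(y)$ corresponds to $\rho_i\bd$, with $\rho_i$ in a compact subset of $(0,1]$. Passing to a subsequence, $\alpha_i\to\alpha$, $\beta_i\to\beta$ and $\rho_i\to\rho$.

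The coefficients $\mu$ and $\nu_n$ agree outside $U_{n-m}$. The map $f^j$ sends $D_j(y)\cap U_{n-m}$ into $U_{n-m-j}$ with bounded distortion, so the relative area of this set in $D_j(y)$ tends to $0$. It follows that the coefficient of $\beta_i\circ\alpha_i^{-1}$ tends to $0$ in measure on compact subsets of $\alpha(\bd)$. Hence $\xi=\beta\circ\alpha^{-1}$ is a normalized $K^2$-quasiconformal map which is conformal on $\alpha(\bd)$.

The domain $\alpha(\bd)$ lies between two discs centered at $0$ whose radii depend only on $K$. By the Schwarz lemma, $|\xi(w)|\leq C(K)|w|$ on it. Since $\diam\beta(\bd)\geq1$, we obtain
\[
\frac{\diam\beta(\rho\bd)}{\diam\beta(\bd)}\leq C_1(K)\frac{\diam\alpha(\rho\bd)}{\diam\alpha(\bd)},
\]
which is a contradiction if $C_0>C_1(K)$.

Second step. For $n$ large, we apply \eqref{block} with $j=0,L,2L,\dots$ as long as possible. Since $a_0'/a_0\leq C$, we reach an index $j_*$ with $n-m-L'\leq j_*\leq n$ and $a'_{j_*}\leq CC_0^{n/L}a_{j_*}$. The ratio between the radii of $D_{j_*}(y)$ and $D_n(y)$ lies between $C^{-1}$ and $C^{m+L'}$. By quasisymmetry, $a_n'\leq Ca'_{j_*}$ and $a_{j_*}\leq C^{m+L'}a_n$. Hence
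\[
a_n'\leq C^{m+L'}C_0^{n/L}a_n.
\]
It is now enough to choose $L$ with $L^{-1}\log C_0<\eps$, and to recall that $m=o(n)$.
\end{proof}

\subsection{The construction of the rational maps}

The zeros of $G_{n,t}$ are the $d^n$ points of $\f_{n,t}(f^{-n}(0))$. They lie in $\f_{n,t}(J)$, where $G_{n,t}$ is holomorphic, and they are simple. Moreover $G_{n,t}(\infty)\in\f_{n,t}(P)$ is different from $0$.

\begin{dfn}
We denote by $g_{n,t}$ the rational map given by
\begin{equation}\label{defg}
\frac1{g_{n,t}(w)}=\frac1{G_{n,t}(\infty)}+\sum_{G_{n,t}(z)=0}\frac1{G_{n,t}'(z)(w-z)},
\end{equation}
where $1/\infty=0$, and set $g_n=g_{n,1}$.
\end{dfn}

The map $g_{n,t}$ has degree $d^n$. It depends continuously on $t$, because so does $\f_{n,t}$. For $t=0$, \eqref{defg} is the partial fraction expansion of $1/f^n$, hence $g_{n,0}=f^n$.

\begin{prop}\label{prop:close}
As $n\to\infty$, the spherical distance between $g_{n,t}(w)$ and $G_{n,t}(w)$ tends to $0$, uniformly in $w\in\rs$ and $t\in[0,1]$.
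\end{prop}
\begin{proof}
We write $\phi=\f_{n,t}$ and $\Gamma=1/G_{n,t}$, and consider the open sets
\[
O_0=\phi(f^{-(n-m)}(V)),\qquad O_1=\phi(f^{-(n-m+1)}(V)).
\]
The function $\Gamma$ is meromorphic outside $\ov O_0$, and has no poles in $\ov O_1$. Let $A$ be the locally constant function on $O_1$ which takes the value $1/\phi(a)$ at $\phi(z)$ when $f^n(z)\in V_a$. The maps $\phi$ are uniformly bi-H\"older, so that $\phi(V)$ stays at a definite distance from $0$. By \eqref{superexp} with $j=m-1$,
\begin{equation}\label{tau}
|\Gamma-A|\leq\tau_n:=C\exp(-C^{-1}\gamma^{m-1})\qquad\text{on }O_1.
\end{equation}

The sets $\ov V$ and $\rs\setminus f^{-1}(V)$ have positive spherical distance, and $f$ is Lipschitz on $\rs$. Hence the distance between $\ov O_0$ and $\rs\setminus O_1$ is at least $e^{-Cn}$. We may then find a smooth function $\zeta$, with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq e^{Cn}$, which is $0$ near $\ov O_0$ and $1$ near $\rs\setminus O_1$. Its gradient is supported in $\phi(U_0)$, hence in a disc independent of $n$ and $t$.

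Define $\widetilde\Gamma=A+\zeta(\Gamma-A)$ on $O_1$, and $\widetilde\Gamma=\Gamma$ elsewhere. Away from the poles, $\dbar\widetilde\Gamma=b$, where $b=(\Gamma-A)\dbar\zeta$ on $O_1$ and $b=0$ elsewhere. By \eqref{tau}, the Cauchy transform
\[
T(w)=\frac1\pi\int_\bc\frac{b(z)}{w-z}\,dx\,dy
\]
satisfies $\|T\|_\infty\leq Ce^{Cn}\tau_n$, and it vanishes at infinity. The function $\widetilde\Gamma-T$ is meromorphic on $\rs$, has the same principal parts as $\Gamma$, and takes the value $\Gamma(\infty)$ at $\infty$. By \eqref{defg}, it coincides with $1/g_{n,t}$. Therefore
\[
\big|1/g_{n,t}-1/G_{n,t}\big|\leq(1+Ce^{Cn})\tau_n.
\]
The right hand side tends to $0$, because $\gamma^{m-1}/n\to\infty$. Since $w\mapsto1/w$ is a spherical isometry, the statement follows.
\end{proof}

\begin{prop}\label{prop:hyp}
Let $j$ be so large that $U_j$ is contained in the $r_0$-neighborhood of $J$. For $n$ large enough,
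\begin{itemize}
\item[$(i)$] $g_n\in\ch(f^n)$, and $J(g_n)\subset\f_n(U_j)$,
\item[$(ii)$] for any $w\in J(g_n)$ there is $x\in J$ such that $g_n^{-1}(w)=\{z_y:y\in f^{-n}(x)\}$, where
\[
z_y\in\f_n(\Omega_n(y)),\qquad|g_n'(z_y)|^{-1}\leq C\diam\f_n(D_n(y)).
\]
\end{itemize}
\end{prop}
\begin{proof}
We write $\phi,G,g$ for $\f_{n,t},G_{n,t},g_{n,t}$. All the estimates are uniform in $t$, since the maps $\phi$ belong to a compact family.

For $n>j$, $f^n$ sends $\rs\setminus U_j$ into the compact subset $f(\ov V)$ of $V$, and sends $V_a$ into $f(\ov V)\cap V_{f^n(a)}$. By Proposition \ref{prop:close}, for $n$ large $g$ sends $\rs\setminus\phi(U_j)$ into $\phi(V)$, and sends each Jordan domain $\phi(V_a)$ into a compact subset of $\phi(V_{f^n(a)})$. By the Schwarz lemma, all points outside $\phi(U_j)$ are attracted to attracting cycles of $g$. In particular $J(g)\subset\phi(U_j)$.

Let now $w\in\phi(U_j)$, and choose $x\in J$ with $w\in\phi(B(x,r_0))$. There is $\sigma>0$, independent of $n,t,w$, such that $B(w,3\sigma)\subset\phi(B(x,4r_0))$. For $y\in f^{-n}(x)$, let $\xi_y$ be the branch of $G^{-1}$ which sends $\phi(B(x,4r_0))$ onto $\phi(\Omega_n(y))$. It is holomorphic, because $\Omega_n(y)\subset U_n$.

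By Proposition \ref{prop:close}, $|g\circ\xi_y-\id|\leq\sigma/2$ on $B(w,3\sigma)$ for $n$ large. By Rouch\'e's theorem there is $w_y\in B(w,\sigma)$ with $g(\xi_y(w_y))=w$, and Cauchy's estimate gives $|(g\circ\xi_y)'(w_y)|\geq\frac12$. The points $z_y=\xi_y(w_y)$ are $d^n$ distinct preimages of $w$, hence they are all of them, and $w$ is not a critical value of $g$. Moreover, by Cauchy's estimate, \eqref{koebe} and quasisymmetry,
\[
|g'(z_y)|^{-1}\leq2|\xi_y'(w_y)|\leq\sigma^{-1}\diam\phi(\Omega_n(y))\leq C\diam\phi(D_n(y)),
\]
which proves $(ii)$.

We have also shown that all critical values of $g$ lie outside $\phi(U_j)$, so that $g$ is hyperbolic. Then $t\mapsto g_{n,t}$ is a path of hyperbolic maps joining $f^n$ to $g_n$, and $(i)$ is proved.
\end{proof}

\subsection{The dimension of the Julia sets}\label{subsec:main}

We now drop the assumptions on $f$ and $\f$ made above.

\begin{thm}\label{thm:realize}
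Let $f$ be a hyperbolic rational map, and $\f$ a quasiconformal homeomorphism of $\rs$. There are maps $g_n\in\ch(f^n)$ such that
\begin{itemize}
\item[$(i)$] $J(g_n)\to\f(J(f))$ in the Hausdorff metric,
\item[$(ii)$] $\limsup_n\dH J(g_n)\leq\dB\,\f(J(f))$.
\end{itemize}
\end{thm}
\begin{proof}
Replacing $f$ by another map of $\ch(f)$ changes neither the components $\ch(f^n)$ nor the family of quasiconformal images of the Julia set. By Proposition \ref{prop:super}, and up to M\"obius transformations, we may assume that all attracting cycles are superattracting, that $0\in J$, $\infty\in P$, and that $\f$ is normalized.

Let $\f^V$ be the normalized map whose coefficient is $0$ on $V$ and agrees with that of $\f$ elsewhere. Then $\f^V\circ\f^{-1}$ is conformal near $\f(J)$, so that $\dB\,\f^V(J)=\dB\,\f(J)$, and $\f^V\to\f$ as $V$ shrinks to $P$. By a diagonal argument we may then assume that $\f$ is conformal on $V$. We take the maps $g_n$ constructed above, which belong to $\ch(f^n)$ for $n$ large.

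$(i)$ We know that $\f_n\to\f$ and that, for any large $j$, eventually $J(g_n)\subset\f_n(U_j)$. So $J(g_n)$ is eventually contained in any neighborhood of $\f(J)$. Conversely, by Proposition \ref{prop:hyp} $(ii)$, $J(g_n)$ meets $\f_n(\Omega_n(y))$ for all $y\in f^{-n}(x_n)$, for a suitable $x_n\in J$. The diameters of these domains tend to $0$ uniformly. Any given open set meeting $J$ has an image under $f^n$ which contains $J$ for $n$ large, hence $f^{-n}(x_n)$ becomes dense in $J$, and $(i)$ follows.

$(ii)$ Let $\dB\,\f(J)<q'<q$. By expansion and H\"older continuity, $\diam\f(D_n(y))\leq Ce^{-\beta n}$ for some $\beta>0$. For $x\in J$ the discs $D_n(y)$, $y\in f^{-n}(x)$, are disjoint, so Lemma \ref{lem:packing} with exponent $q'$ gives
\[
\sum_{y\in f^{-n}(x)}(\diam\f(D_n(y)))^q\leq Ce^{-\beta(q-q')n}.
\]
We choose $\eps>0$ with $\eps q<\beta(q-q')$. By Proposition \ref{prop:hyp} $(ii)$ and Lemma \ref{lem:compare},
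\[
\sup_{w\in J(g_n)}\sum_{g_n(z)=w}|g_n'(z)|^{-q}\leq Ce^{(\eps q-\beta(q-q'))n}\longrightarrow0.
\]
Hence $\dH J(g_n)\leq q$ for $n$ large.
\end{proof}

\begin{thm}\label{thm:main}
For any hyperbolic rational map $f$ of degree at least $2$,
\[
\lim_{n\to\infty}\ \inf_{g\in\ch(f^n)}\dH J(g)=\Cdim J(f).
\]
\end{thm}
\begin{proof}
We may assume $J(f)\subset\bc$. Since $\Cdim J(f)\leq\dH J(f)<2$, we may take any $q$ with $\Cdim J(f)<q<2$. There is an Ahlfors $p$-regular metric on $J(f)$, with $p<q$, which is quasisymmetric to the Euclidean one. Proposition \ref{prop:planar} gives a quasiconformal map $\f$ with $\dB\,\f(J(f))\leq q$. By Theorem \ref{thm:realize}, $\limsup_n\Delta(f^n)\leq q$. Together with \eqref{lower}, this proves the statement.
\end{proof}

Let us recall that a postcritically finite rational map is called a crochet map if its postcritical set is contained in a connected invariant graph on which the map has zero topological entropy.

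\begin{cor}
Let $f$ be a hyperbolic rational map.
\begin{itemize}
\item[$(i)$] If $\Cdim J(f)<s\leq\dH J(f)$, then for all large $n$ there is $g\in\ch(f^n)$ with $\dH J(g)=s$.
\item[$(ii)$] If $J(f)$ is connected, the infimum of the Hausdorff dimensions of all metric spaces quasisymmetric to $J(f)$ does not change when it is restricted to Julia sets of hyperbolic rational maps.
\item[$(iii)$] If $f$ is postcritically finite, then $\Delta(f^n)\to1$ if and only if $f$ is a crochet map.
\item[$(iv)$] If $f$ is a polynomial with connected Julia set, then $\Delta(f^n)\to1$, the components $\ch(f^n)$ being taken among rational maps.
\end{itemize}
\end{cor}
\begin{proof}
$(i)$ follows from Theorem \ref{thm:main}, since the dimension is continuous on the connected set $\ch(f^n)$.

$(ii)$ Eriksson-Bique \cite[Theorem 1.6]{EB} proved that, for compact, connected, locally connected, quasiself-similar spaces, the first infimum equals the Ahlfors regular conformal dimension. Connected hyperbolic Julia sets belong to this class, cf.\ \cite{PT}.

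$(iii)$ By \cite{Par}, a hyperbolic postcritically finite map satisfies $\Cdim J(f)=1$ if and only if it is a crochet map.

$(iv)$ In this case $\Cdim J(f)=1$, by \cite{Ca2,Ki}.
\end{proof}

\appendix

\section{Estimates for almost holomorphic coordinates}

We use the densities $e_\mu$ and $\bar e_\mu$ defined in \eqref{energies}. In the following Lemma no bound on the dilatation of $h$ is assumed.

\begin{lem}\label{lem:almost}
For any $M\geq1$ there are $\eta\in(0,\frac1{100})$ and $C$ with the following property. Let $h$ be a quasiconformal map of $\bc$ with coefficient $\mu$, and $\Phi:9\bd\to\bc$ a Lipschitz map such that
\[
|\Phi-\id|\leq4\eta,\qquad\int_{9\bd}e_\mu(\Phi)\leq M,\qquad\eps:=\int_{9\bd}\bar e_\mu(\Phi)\leq\eta.
\]
Then, setting $R=\diam h(\bd)$,
\begin{itemize}
\item[$(i)$] $R^2\leq C|h(\bd)|$,
\item[$(ii)$] $|h(A)|\leq CR^2\big(\eps+\int_Ae_\mu(\Phi)\big)$ for any measurable $A\subset2\bd$.
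\end{itemize}
\end{lem}
\begin{proof}
Otherwise there are pairs $(h_j,\Phi_j)$ which satisfy the hypotheses with $\eta=1/j$, and violate the conclusion with $C=j$. Let $\rho_j:\bd\to h_j(9\bd)$ be a Riemann map with $\rho_j(0)=h_j(0)$, and set
\[
u_j=h_j^{-1}\circ\rho_j,\qquad G_j=\Phi_j\circ u_j.
\]
Then $u_j$ is a homeomorphism of $\bd$ onto $9\bd$ fixing $0$, and $|G_j-u_j|\leq4/j$. By \eqref{change} and conformal invariance,
\[
\int_\bd\big(|\partial G_j|^2+|\dbar G_j|^2\big)\leq M,\qquad\int_\bd|\dbar G_j|^2=\eps_j\to0.
\]
Let $T_j$ be the Cauchy transform of $\dbar G_j$, extended by $0$ outside $\bd$. Then $T_j\to0$ in $L^2(\bd)$, and $\|\partial T_j\|^2_{L^2(\bc)}=\eps_j$, since the Beurling transform is an isometry. The functions $H_j=G_j-T_j$ are holomorphic and bounded in $L^2(\bd)$. We may assume that they converge locally uniformly to a holomorphic function $H$.

First step. We show that $u_j\to H$ locally uniformly. Convergence holds locally in $L^2$. By the Courant--Lebesgue lemma, for $w\in\bd$ and small $\delta$ there is a circle of center $w$, with radius between $\delta$ and $\sqrt\delta$, on which the oscillation of $G_j$ is at most $C(M/|\log\delta|)^{1/2}$. Since $u_j$ is a homeomorphism, its oscillation on the enclosed disc equals that on the circle, which exceeds the previous bound by at most $8/j$. This and $L^2$ convergence prove the claim.

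Second step. We show that the continua $K_j=u_j^{-1}(2\ov\bd)$ are contained in a disc $a\ov\bd$ with $a<1$. Let $\chi$ be a Lipschitz function equal to $1$ on $[0,3]$ and to $0$ on $[8,\infty)$. For $j$ large, $\chi(|G_j|)$ is equal to $1$ on $K_j$, has compact support in $\bd$, and has Dirichlet integral at most $CM$. Hence the capacity of $K_j$ in $\bd$ is bounded. Since $0\in K_j$, the claim follows from the extremal property of the Gr\"otzsch ring.

Third step. By the previous steps, $H(0)=0$ and $\max_{a\ov\bd}|H|\geq2$, so $H$ is not constant. If $H$ took a value twice, counting multiplicity, the image of some circle would wind at least twice around that value. The same would then hold for the homeomorphisms $u_j$, $j$ large, which is impossible. So $H$ is univalent. Consequently there are $b,c>0$ such that, for $j$ large,
\[
|H_j'|\geq c\ \text{ on }a\ov\bd,\qquad b\bd\subset u_j^{-1}(\bd)\subset a\ov\bd.
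\]

Set $\lambda_j=|\rho_j'(0)|$. By Koebe's distortion theorem, $|\rho_j'|$ is comparable to $\lambda_j$ on $a\ov\bd$, with constants independent of $j$. Since $h_j(\bd)=\rho_j(u_j^{-1}(\bd))$, both $R_j^2$ and $|h_j(\bd)|$ are comparable to $\lambda_j^2$. Finally, for $A\subset2\bd$, we use $H_j'=\partial G_j-\partial T_j$ and \eqref{change} to get
\[
|h_j(A)|\leq C\lambda_j^2|u_j^{-1}(A)|\leq\frac{C\lambda_j^2}{c^2}\int_{u_j^{-1}(A)}|H_j'|^2
\leq\frac{2C\lambda_j^2}{c^2}\Big(\int_Ae_{\mu_j}(\Phi_j)+\eps_j\Big).
\]
Thus $(i)$ and $(ii)$ hold along a subsequence with a constant independent of $j$, which is a contradiction.
\end{proof}

\end{document}
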